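\documentclass[aps,preprint]{revtex4-2}
\usepackage{amsmath}
\begin{document}

\title{Universal magnetic properties of two-dimensional quantum antiferromagnets at three loops}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend by one order the low temperature ($T$) expansions of the universal scaling functions for the uniform susceptibility ($\chi_u$) and correlation length ($\xi$) of a two-dimensional quantum antiferromagnet. The results are exact in the number $N$ of order parameter components. The new terms are not pure powers: $\chi_u$ contains $T^3\ln T$ and $\ln\xi$ contains $T^2\ln T$, with coefficients that we obtain in closed form. A single ground-state constant sets the scale of both logarithms. Eliminating it gives a relation between $\chi_u$ and $\xi$ with no adjustable parameters.
\end{abstract}
\maketitle

A two-dimensional antiferromagnet whose ground-state stiffness $\rho_s$ and temperature $T$ are both well below the exchange $J$ has universal magnetic properties. Chubukov and Sachdev~\cite{CS} showed that, in units $\hbar=c=k_B=g\mu_B=1$,
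\begin{equation}
\chi_u=T\,\Omega_Q(x),\qquad \xi^{-1}=T\,X_Q(x),\qquad x=Nt,\qquad t\equiv\frac{T}{2\pi\rho_s},
\end{equation}
and studied these functions in a $1/N$ expansion, later developed with Ye~\cite{CSY}. At fixed $N$, controlled expansions exist in the renormalized-classical region of small $x$~\cite{CHN}. The most accurate are those of Hasenfratz and Niedermayer, who found $\chi_u$ through order $t^2$~\cite{HN93} and $\ln\xi$ through order $t$~\cite{HN91}. Later work has treated lattice effects at large spin~\cite{Has}, the two-loop susceptibility in finite volume~\cite{NW}, and the three-loop free energy without a uniform field~\cite{Hof}. To our knowledge neither of the two expansions has been extended, and the next term in $\xi$ has been fitted as a constant times $t^2$~\cite{Beard}.

Here we obtain the next term in both expansions, for every $N\ge3$. For $N=3$ our main result is
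\begin{align}
\chi_u&=\frac{2\rho_s}{3}\Big[1+t+t^2+\frac{2\zeta(3)}{5}\,t^3\ln\frac{t}{t_3}+O(t^4\ln t)\Big],\label{chi3}\\
\xi&=\frac{e}{8}\,\frac{e^{1/t}}{2\pi\rho_s}\Big[1-\frac t2+\Big(\frac58-\frac{\zeta(3)}5-\frac{\zeta(3)}5\ln\frac t{t_3}\Big)t^2+O(t^3\ln t)\Big].\label{xi3}
\end{align}
The universal number $t_N$ is fixed by magnon scattering at $T=0$. We determine it only for $N\to\infty$, but it drops out of the combination
\begin{equation}
\ln X_Q-\frac{3\pi}{2}\Omega_Q=-\frac{3}{2t}+\ln\frac8t-\frac32-\Big(\frac12-\frac{\zeta(3)}5\Big)t^2+O(t^3\ln t).
\label{rel}
\end{equation}
Below we write $m=N-2$ and $\zeta=\zeta(3)$.

The derivation uses three standard inputs. ({\em i\/}) At energies below $\rho_s$ the unit N\'eel vector ${\bf n}$ has the Lorentz-invariant Lagrangian~\cite{HN93}
\begin{equation}
{\cal L}=\tfrac12\rho_s\,g_{\mu\mu}+l_1(g_{\mu\mu})^2+l_2\,g_{\mu\nu}g_{\mu\nu}+\dots,\qquad g_{\mu\nu}=D_\mu{\bf n}\cdot D_\nu{\bf n}.
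\label{lag}
\end{equation}
Here $D_\mu$ contains a constant gauge field $A_\mu$ which rotates $n_1$ into $n_2$; a magnetic field is an imaginary $A_0$. Each loop costs a factor $t$. For $\rho_s\ll J$ the $l_i$, renormalized at the scale $\rho_s$, are universal multiples of $1/\rho_s$. ({\em ii\/}) At distances beyond $1/T$ the system is a classical two-dimensional sigma model~\cite{CHN,HN91}. Higher gradients in that model give corrections which are powers of $1/(T\xi)$, and so are exponentially small. ({\em iii\/}) The mass gap and four-loop beta function of the classical model are known; they are quoted in Eqs.~(\ref{beta}) and (\ref{gap}).

\underline{Uniform susceptibility, $\chi_u$}: We will show that
\begin{equation}
\Omega_Q=\frac1{\pi x}\big[1+mt+mt^2+w\,t^3+O(t^4\ln t)\big],\qquad
w=\frac{2\zeta}{15}\,m(8m-5)\ln\frac t{t_N}.
\label{Omega}
\end{equation}
The key step is an exact reduction of the three-loop integrals, after which only their poles are needed.

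{\em (a) Matching.} To order $A^2$, symmetry fixes the energy density of the classical model to be
\[
\tfrac12\Upsilon_s(D_i{\bf n})^2+\tfrac12A_0^2\big[\chi_\parallel+(\Upsilon_{00}-\chi_\parallel)(n_1^2+n_2^2)\big].
\]
Its symmetry is unbroken, so $\langle n_1^2+n_2^2\rangle=2/N$ and
\begin{equation}
\chi_u=(2/N)\big(\Upsilon_{00}+\tfrac12m\chi_\parallel\big).
\label{avg}
\end{equation}
We work in $d=2+\epsilon$ space dimensions, where the massless loops of the classical model are scaleless and vanish. Its bare parameters can then be read from the unresummed perturbative free energy $f$ of (\ref{lag}), as in Ref.~\cite{BN}. Expanding about ${\bf n}$ in the 12 plane gives $\delta f=\frac12\Upsilon_{\mu\nu}A_\mu A_\nu$, with $\Upsilon_{ij}=\Upsilon_s\delta_{ij}$. Expanding about ${\bf n}$ normal to that plane gives $\delta f=\frac12\chi_\parallel A_0^2$.

Let $Q=(z,{\bf q})$ and $\int_Q=T\sum_z\int d^dq/(2\pi)^d$. Define $\Theta_{\mu\nu}=Q_\mu Q_\nu/Q^2$, $\gamma=\Theta_{00}$ and $I=\int_Q1/Q^2$. Polynomials integrate to zero, and $\int_Q\gamma/Q^2=-\epsilon I/2$.

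At order $T^3$ the $l_i$ enter only through one-loop graphs. These leave $\chi_\parallel$ unchanged and give
\begin{equation}
\delta\Upsilon_{\mu\nu}=\frac4{\rho_s}(2l_1+Nl_2)W_{\mu\nu},\qquad W_{\mu\nu}=\int_Q\Theta_{\mu\nu}.
\label{ct}
\end{equation}
The tensor $W$ is traceless, with $W_{ij}=W_s\delta_{ij}$ and $W_s=\zeta T^3/2\pi$ at $d=2$. This is why one constant will serve for both $\chi_u$ and $\xi$.

{\em (b) Diagrams.} Set $\rho_s=1$, and let a superscript count loops. With $P_{1,2}=(Q\pm k)/2$, define
\[
\Pi=\int_{P_1}\frac1{P_1^2P_2^2},\qquad \Pi_{21}=\int_{P_1}\frac1{P_1^4P_2^2},\qquad
b_{\mu\nu}=\int_{P_1}\frac{k_\mu k_\nu}{P_1^2P_2^2}=2I\Theta_{\mu\nu}+r_{\mu\nu}.
\]
Since $Q\cdot k=P_1^2-P_2^2$, the tensor $r$ is transverse to $Q$. It has an eigenvalue $r_T$ in the $d-1$ spatial directions normal to ${\bf q}$, and one further eigenvalue $r_L$. We also need
\[
S_{\mu\nu}=\int_Q\Theta_{\mu\nu}\Pi,\quad K_{\mu\nu}=\int_QQ_\mu Q_\nu\Pi^2,\quad
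R_{\mu\nu}=\int_Q\frac{r_{\mu\lambda}r_{\lambda\nu}}{Q^2},\quad L=\int_QQ^4\Pi\,\Pi_{21}.
\]
Let $\{\cdots\}$ denote the three-loop integral over four propagators with $P_1+P_2=P_3+P_4$. The invariants $s_{12}=(P_1+P_2)^2$, $s_{13}=(P_1-P_3)^2$ and $s_{14}=(P_1-P_4)^2$ obey
\begin{equation}
s_{12}+s_{13}+s_{14}=\textstyle\sum_iP_i^2 .
\label{stu}
\end{equation}
Hence $K_{\mu\mu}=\{s_{12}\}=\frac43I^3$. Also $\int_Q\Pi=\int_QQ^2\Pi_{21}=I^2$ and $\int_QQ^2\Pi=0$.

For ${\bf n}=(\phi,\sqrt{1-\phi^2})$ the interaction is $\frac18(1+\phi^2+\dots)(\partial\phi^2)^2$. Give $\phi_\alpha$ a propagator $G_\alpha$, and let $\Pi_\alpha=\int_PG_\alpha(P)G_\alpha(P+Q)$. Wick's theorem gives $f^{(2)}=\frac14\sum_\alpha\int_QQ^2\Pi_\alpha$ and
\begin{align}
f^{(3)}={}&f^{(2)}\sum_\alpha\int_PG_\alpha
+\sum_\alpha\int_{P_1P_2P_3}(P_1-P_2)\cdot(P_1-P_3)\prod_{i=1}^3G_\alpha(P_i)\nonumber\\
&-\frac14\sum_\alpha\int_P\Big[G_\alpha(P)\int_{P'}(P-P')^2G_\alpha(P')\Big]^2\nonumber\\
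&-\frac1{16}\int_QQ^4\Big(\sum_\alpha\Pi_\alpha\Big)^2-\frac18\sum_\alpha\{s_{13}s_{14}\}_\alpha .
\label{f3}
\end{align}

First take $G_\alpha=1/(P^2+M^2)$ and work to order $M^2$. In units of $(N-1)M^2I^3$, the first three terms are $-(N-1)/2$, $-1$ and $1$. By (\ref{stu}), the last two add to $(N-1)[\frac56M^2I^3-\frac{m}{16}\{s_{12}^2\}]$, and $\partial\{s_{12}^2\}/\partial M^2=-4L$. Thus $u=\sum_{\alpha=1}^m\phi_\alpha^2$ has the mean
\[
\langle u\rangle=m\big[I-I^2+\tfrac12mL+(\tfrac23-m)I^3\big].
\]
Its connected correlator consists of the free, self-energy, direct and exchange terms
\[
C(Q)=2m\Pi-4mI\Pi-m^2Q^2\Pi^2-m(4I\Pi-Q^2\Pi^2).
\]

To find $\Upsilon$, put $n_1+in_2=\sqrt{1-u}\,e^{i\theta}$. Then $A$ appears only in $\frac12(1-u)(\partial\theta+A)^2$. The Gaussian integral over $\theta$ gives $\Upsilon=\langle1-u-u\Theta u-u\Theta u\Theta u-\dots\rangle$, that is,
\[
\Upsilon=1-\langle u\rangle-(1+\langle u\rangle)\int_Q\Theta\,C-8m\int_Q\frac{B^2}{Q^2}+\dots,
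\]
where $B=\int_P\Theta(P)/(Q-P)^2=\frac14[(Q^2\Pi+2I)\Theta+r]$. Collecting orders, in matrix notation, $\Upsilon^{(1)}=-mI$, $\Upsilon^{(2)}=m(I^2-2S)$ and
\begin{equation}
\Upsilon^{(3)}=m^2\Big[K-2IS+I^3-\frac L2\Big]
+m\Big[6IS-2I^2\!\int_Q\frac{\Theta}{Q^2}-\frac23I^3-\frac{3K+R}2\Big].
\label{U3}
\end{equation}

To find $\chi_\parallel$, shift the frequencies of $\phi_1\pm i\phi_2$ by $\pm A_0$ in (\ref{f3}). Then $\int_PP_0/P^2=\pm j$, with $j=(d-1)IA_0$. If the four lines of $\{s_{12}^2\}$ are shifted by $a_i$, permutation symmetry restricts the second-order change to
\[
\delta\{s_{12}^2\}=U(a_1+a_2)^2+V\big[(a_1-a_3)^2+(a_1-a_4)^2\big],
\]
which defines $U$ and $V$. When all $a_i=A_0$ we have $\delta\{s_{12}^2\}=4UA_0^2$ and $\delta\{s_{13}^2\}=\delta\{s_{14}^2\}=4VA_0^2$. Cancelling a propagator with (\ref{stu}) gives $\{(s_{13}+s_{14})^2-s_{12}^2\}=-24Ij^2$. Therefore
\begin{equation}
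\begin{split}
\delta\{s_{13}s_{14}\}&=(2U-4V)A_0^2-12Ij^2,\\
\delta\{(s_{13}-s_{14})^2\}&=(16V-4U)A_0^2+24Ij^2 .
\end{split}
\label{cross}
\end{equation}
The five terms of (\ref{f3}) change by $-(N-1)Ij^2$, $-2Ij^2$, $dIj^2$, $-\frac12(N-1)VA_0^2$ and $3Ij^2+(V-\frac12U)A_0^2$. Including the lower orders,
\begin{equation}
\begin{split}
\chi_\parallel^{(1)}&=2(d-1)I,\qquad \chi_\parallel^{(2)}=-2(d-1)^2I^2,\\
\chi_\parallel^{(3)}&=2(d-m)(d-1)^2I^3-U-(m-1)V .
\end{split}
\label{par}
\end{equation}

{\em (c) Reduction.} Integration by parts is known to factorize massless thermal integrals at two loops~\cite{DNS}. We apply it here at three. Fix the frequencies $\omega_{1,2}=(z\pm v)/2$ of a bubble, and introduce the Feynman-parameter integrals
\[
F_a=\frac{\Gamma(a-d/2)}{(4\pi)^{d/2}}\int_{-1}^1\frac{dy}2\,\Delta^{d/2-a},\qquad
4\Delta=q^2(1-y^2)+z^2+v^2+2yvz .
\]
The sum $T\sum_{\omega_1}$ turns $2F_1$, $F_2$ and $F_3$ into $r_T$, $\Pi$ and $2\Pi_{21}$. Direct substitution shows that
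\begin{gather*}
Q^2\partial_z\Delta=2z\Delta-(v+yz)\partial_y\Delta,\\
q\partial_q\Delta+2\gamma\Delta-\tfrac12Q^2=[(1+\gamma)y+vz/Q^2]\,\partial_y\Delta .
\end{gather*}
Multiply by $\Delta^{d/2-a-1}$ and integrate by parts in $y$. With $h_a(\omega)=\int d^dp\,(2\pi)^{-d}(p^2+\omega^2)^{-a}$,
\begin{gather}
Q^2\partial_zF_a=(d+1-2a)zF_a-\textstyle\sum_i\omega_ih_a(\omega_i),\label{dz}\\
[q\partial_q+1+(d+1-2a)\gamma]F_a+\tfrac12Q^2F_{a+1}=\textstyle\sum_i(\tfrac12+z\omega_i/Q^2)h_a(\omega_i).\label{dq}
\end{gather}
Let $\bar\Pi=\Pi-2I/Q^2$. Summing (\ref{dq}) over $\omega_1$, and taking the trace of $b$, we get
\begin{gather}
[q\partial_q+1+(d-3)\gamma]\Pi+Q^2\Pi_{21}=\text{const},\label{A}\\
[q\partial_q+1+(d-1)\gamma]r_T=-Q^2\bar\Pi=r_L+(d-1)r_T .\label{B}
\end{gather}
Now integrate (\ref{A}) against $1$ and against $Q^2\Pi$, and (\ref{B}) against $r_T/Q^2$. Integration by parts in $q$ gives, in turn,
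\begin{equation}
S_{00}=-\frac{\epsilon I^2}{1-\epsilon},\qquad L=\frac{2d}3I^3-\epsilon K_{00},\qquad
R_{\mu\mu}=\frac43I^3+2\epsilon(1+\epsilon)R_T,
\label{red1}
\end{equation}
where $R_T=\int_Q(1-\gamma)r_T^2/Q^2$. The last equation uses ${\rm tr}\,r^2=Q^4\bar\Pi^2+2(d-1)Q^2\bar\Pi r_T+d(d-1)r_T^2$ and $\int_QQ^2\bar\Pi^2=\frac43I^3$.

A common shift of all four lines moves $z$ at fixed $v$ in both bubbles, so $U$ and $V$ follow from (\ref{dz}). After the sum over $\omega_1$, the first two $z$ derivatives of $Q^2F_2$ are $(d-1)z\Pi$ and $(d-1)[1+(d-3)\gamma]\Pi+{\rm const}$. Hence
\begin{equation}
U=(1+\epsilon)\big(\tfrac43I^3+2\epsilon K_{00}\big).
\label{red2}
\end{equation}

For $V$, note that $s_{14}-s_{13}=k\cdot k'$, where a prime marks the second bubble. Let hats denote quantities before the sum over $\omega_1$. By (\ref{cross}), $4V-U+6(d-1)^2I^3$ is the full sum-integral of $\frac12\partial_z^2\,{\rm tr}\,\hat b\hat b'$. Put $h=\sum_ih_1(\omega_i)$ and $\tilde h=2\sum_i\omega_ih_1(\omega_i)$. These sum to $2I$ and $0$, and obey $\partial_z\tilde h=(d-1)h$. We have $Q_\mu\hat b_{\mu\nu}=hQ_\nu-\tilde h\delta_{\nu0}$ and $\hat b_{\mu\mu}=2h-Q^2F_2$. If $\hat r$ is the transverse projection of $\hat b$, then
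\[
{\rm tr}\,\hat b\hat b'=\hat r_L\hat r_L'+(d-1)\hat r_T\hat r_T'
+\Big(h-\frac{z\tilde h}{Q^2}\Big)\Big(h'-\frac{z\tilde h'}{Q^2}\Big)+\frac{2q^2\tilde h\tilde h'}{Q^4},
\]
and (\ref{dz}) gives
\[
Q^2\partial_z\hat r_T=(d-1)z\hat r_T-\tilde h,\qquad
Q^2\partial_z\hat r_L=(d-1)z\hat r_L+[d-(d+1)\gamma]\tilde h .
\]
The last two terms of the trace contribute $2\epsilon(d-1)^2I^3$. The first two contribute
\[
(d-1)\Big[R_{\mu\mu}+2\epsilon R_\gamma+2I\int_Q\frac{(d+1)r_{00}-r_{\mu\mu}}{Q^2}\Big],\qquad
R_\gamma=\int_Q\frac{\gamma\,{\rm tr}\,r^2}{Q^2}.
\]
Since $\int_QB/Q^2=S$, we have $\int_Qr/Q^2=3S-2I\int_Q\Theta/Q^2$. We conclude that
\begin{equation}
4V=U+(1+\epsilon)\Big[R_{\mu\mu}+2\epsilon R_\gamma-\frac{4(1+\epsilon)(2+\epsilon^2)}{1-\epsilon}I^3\Big].
\label{red3}
\end{equation}
Every unreduced three-loop integral in (\ref{red1})--(\ref{red3}) carries a factor $\epsilon$.

{\em (d) Poles.} Explicitly, $I=2T\,\Gamma(-\epsilon/2)\zeta(-\epsilon)(2\pi T)^\epsilon/(4\pi)^{d/2}$. We rescale the loop measure so that $I=(T/2\pi\epsilon)(T/\mu)^\epsilon$. This differs from the $\overline{\rm MS}$ measure by $1+O(\epsilon^2)$, which is a change of $\mu$ that vanishes with $\epsilon$. Take $\mu=T$ and suppress a factor $T/2\pi$ per loop, so that $I=1/\epsilon$.

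At $Q\neq0$ the functions $\bar\Pi$, $r_T$ and $r_L$ are finite as $\epsilon\to0$, because the infrared pole of $\Pi$ is that of $2I/Q^2$. Thus $\bar K=\int_Qz^2\bar\Pi^2$, $R_{00}=\int_Q(1-\gamma)r_L^2/Q^2$, $R_T$ and $R_\gamma$ get poles from only two regions.

The first is $Q\to\infty$. Expanding the bubble in the momentum of a thermal line gives, at $d=2$,
\[
r_T=-\frac Q{16}+\frac{8W_s}{Q^2}+O(Q^{-4}),\qquad r_L=-\frac Q{16}+\frac{8W_s(3\gamma-2)}{Q^2}+O(Q^{-4}).
\]
Only the cross terms are logarithmic. The vacuum term scales as $Q^{d-1}$, so the radial integral is $\int^\infty dQ\,Q^{2\epsilon-1}\to-1/2\epsilon$. The pole is then $\zeta/\epsilon$ times an angular average. For $\bar K$, $R_{00}$, $R_T$ and $R_\gamma$ the functions to be averaged are $2\gamma(3\gamma-1)$, $(1-\gamma)(3\gamma-2)$, $1-\gamma$ and $\gamma(3\gamma-1)$. Their averages are
\[
\tfrac8{15},\qquad-\tfrac{14}{15},\qquad\tfrac23,\qquad\tfrac4{15}.
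\]

The second region is $z=0$, $q\to0$, which affects only $R_{00}$ and $R_T$. Let $Z=\frac12Tq^2F_2|_{\omega_i=0}$, so that $Z\propto q^\epsilon$ and $Z-I=O(1)$ at fixed $q$. In this region $r_L\to-2\epsilon I$ and $r_T\to2I-2Z/(1+\epsilon)$. Also
\[
dZ=\frac{\Gamma(1-\epsilon/2)\Gamma(1+\epsilon/2)^3}{\Gamma(1+\epsilon)}\,\frac{T\,d^dq}{(2\pi)^dq^2},
\]
where the ratio of $\Gamma$ functions is $1+O(\epsilon^3)$. Integrating from $Z=0$ gives $4/\epsilon+O(1)$ in $R_{00}$, and $\frac43(1+\epsilon)/\epsilon^3+O(1)$ in $R_T$.

Write $R_{00}=\bar R+4/\epsilon$, and use $K_{00}=\bar K+4IS_{00}+2\epsilon I^3$. Up to $O(\epsilon)$ we obtain
\begin{equation}
\begin{aligned}
K_{00}&=\bar K-\frac2{\epsilon^2}-\frac4\epsilon-4,\\
L&=\frac4{3\epsilon^3}+\frac2{3\epsilon^2}+\frac2\epsilon+4-\frac{8\zeta}{15},\\
R_{\mu\mu}&=\frac4{3\epsilon^3}+\frac8{3\epsilon^2}+\frac{16}{3\epsilon}+\frac83+\frac{4\zeta}3,\\
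U&=\frac4{3\epsilon^3}+\frac4{3\epsilon^2}-\frac4\epsilon-12+\frac{16\zeta}{15},\\
V&=-\frac4{3\epsilon^3}-\frac{14}{3\epsilon^2}-\frac8\epsilon-12+\frac{11\zeta}{15}.
\end{aligned}
\label{table}
\end{equation}

{\em (e) Result.} Let $E$ be $m^2\bar K-\frac12m(3\bar K+\bar R)$ plus the $00$ component of (\ref{ct}), and include (\ref{ct}) in $\Upsilon^{(3)}$ from now on. Inserting (\ref{table}) in (\ref{U3}) and (\ref{par}),
\begin{align*}
\Upsilon^{(3)}_{00}&=E+{\cal P}-m^2\big(4-\tfrac4{15}\zeta\big),\\
\tfrac12m\chi_\parallel^{(3)}&=-{\cal P}+m^2\big(6-\tfrac{11}{30}\zeta\big)+m\big(1-\tfrac16\zeta\big),
\end{align*}
where ${\cal P}=[m^2(1-\epsilon-9\epsilon^2)-2m(1+3\epsilon+3\epsilon^2)]/3\epsilon^3$. The triple, double and simple infrared poles all cancel in (\ref{avg}), which checks the diagrams. The one- and two-loop terms give $mt+mt^2$, in agreement with Ref.~\cite{HN93}. The coefficient of $t^3$ is
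\begin{equation}
w=E+2m^2+m-\big(\tfrac1{10}m^2+\tfrac16m\big)\zeta .
\label{wE}
\end{equation}

At fixed $\mu$, the three-loop part of $E$ has the ultraviolet pole $m(8m-5)\zeta\,(T/\mu)^{3\epsilon}/15\epsilon$. The bare $l_i$ cancel it through (\ref{ct}), which scales as $(T/\mu)^\epsilon$. This leaves $E=\frac2{15}m(8m-5)\zeta\ln T+{\rm const}$, which establishes (\ref{Omega}) and defines $t_N$. Unitarity of magnon scattering at $T=0$ gives the same coefficient independently~\cite{unit}.

At large $N$ we can also fix $t_N$. The fluctuations of $u$ are then Gaussian, with $\langle u\rangle=mI$ and $C^{-1}=1/(2m\Pi)+Q^2/[4(1-\langle u\rangle)]$. The traceless part of $\Upsilon$ is that of
\[
-\int_Q\frac{\Theta\,C}{1-\langle u\rangle}=-2m\int_Q\frac{\Theta\,\Pi}{1+mQ^2\bar\Pi/2}.
\]
This resummation multiplies the logarithmic tail of $\bar K$ by $(1+Q/2\Lambda)/(1+Q/\Lambda)^2$, with $\Lambda=16\rho_s/N$. That is equivalent to a sharp cutoff at $\Lambda/\sqrt e$. Writing $Q\bar\Pi=\frac18+\psi$ at $d=2$ and restoring units,
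\begin{gather}
\lim_{N\to\infty}\frac w{N^2}=2-\frac\zeta{10}-\frac{\pi^2\zeta}8
+\Big(\frac{2\pi}T\Big)^3\int_{Q<\Lambda/\sqrt e}\gamma\Big(\frac\psi4+\psi^2\Big),\\
\psi=\frac1\pi\int_0^\infty\frac{dp}{e^{p/T}-1}\,{\rm Re}\Big[\frac1{\sqrt{q^2+(|z|+2ip)^2}}-\frac1Q\Big],\nonumber
\end{gather}
at fixed $x$ and up to terms that vanish as $x\to0$.

\underline{Correlation length, $\xi$}: We define $\xi$ by the exponential decay of the staggered correlations. A second-moment definition changes only the constant prefactor. The result is
\begin{gather}
X_Q=\frac{(8/emt)^{1/m}}{\Gamma(1+1/m)}\exp\Big[-\frac1{mt}+\frac t2+\Big(\frac w{2m}+\kappa_N\Big)t^2+O(t^3\ln t)\Big],\label{X}\\
\kappa_N=\frac{2m^2-5m+1}{4m}-\frac{13m^2+20m-45}{60m}\,\zeta,\nonumber
\end{gather}
with the same $w$ as in (\ref{Omega}).

To derive it, subtract $\Upsilon^{(3)}_{00}$ from the trace of (\ref{U3}). Since (\ref{ct}) is traceless, (\ref{table}) gives
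\[
d\,\Upsilon_s^{(3)}=-E-m^2\Big(\frac{1+\epsilon}{3\epsilon^2}+3-\frac{8\zeta}{15}\Big)-m\Big(\frac2{3\epsilon}+\frac43+\frac{2\zeta}3\Big).
\]
Adding the lower orders and eliminating $E$ with (\ref{wE}), the bare classical stiffness is
\begin{gather}
\frac{2\pi\Upsilon_s}T=\frac1t-\frac m\epsilon+\Big(c_1-\frac m{2\epsilon}\Big)t+\Big(c_2-\frac{m^2}{6\epsilon^2}-\frac{m(m+4)}{12\epsilon}\Big)t^2+\dots,\label{bare}\\
c_1=-\frac{3m}4,\qquad c_2=-\frac w2-\frac{11m^2}{24}+\Big(\frac{13m^2}{60}-\frac{5m}{12}\Big)\zeta .\nonumber
\end{gather}

The $\overline{\rm MS}$ coupling $\lambda$ of the classical model obeys~\cite{BW}
\begin{gather}
\mu\,d\lambda/d\mu=\epsilon\lambda-m\lambda^2(1+\lambda+\beta_2\lambda^2+\beta_3\lambda^3+\dots),\label{beta}\\
\beta_2=1+\frac m4,\qquad\beta_3=\frac{6+18m-m^2}{12}+\frac32(m-1)\zeta .\nonumber
\end{gather}
The corresponding bare inverse coupling is $\mu^\epsilon$ times
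\[
\frac1\lambda-\frac m\epsilon-\frac{m\lambda}{2\epsilon}-\Big(\frac{m^2}{6\epsilon^2}+\frac{m\beta_2}{3\epsilon}\Big)\lambda^2+\dots
\]
These are exactly the poles of (\ref{bare}). Our calculation thus reproduces the known three-loop coefficient $\beta_2$, which was not an input to it. The finite parts give
\begin{equation}
1/\lambda(\mu=T)=1/t+c_1t+c_2t^2+O(t^3\ln t).
\label{match}
\end{equation}

The exact mass gap of the classical model is~\cite{HMN}
\begin{equation}
\xi^{-1}=\frac{(8/e)^{1/m}}{\Gamma(1+1/m)}\,\Lambda_{\overline{\rm MS}},
\label{gap}
\end{equation}
where integration of (\ref{beta}) at $\epsilon=0$ gives
\[
m\ln\frac{\Lambda_{\overline{\rm MS}}}\mu=-\frac1\lambda-\ln(m\lambda)+(1-\beta_2)\lambda+\tfrac12(2\beta_2-1-\beta_3)\lambda^2+O(\lambda^3).
\]
Now insert (\ref{match}). The coefficient of $t$ is $1-\beta_2-c_1=m/2$, in agreement with Ref.~\cite{HN91}. The coefficient of $t^2$ is
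\[
c_1-c_2+\tfrac12(2\beta_2-1-\beta_3)=\tfrac12w+m\kappa_N .
\]
This establishes (\ref{X}). Setting $m=1$ in (\ref{Omega}) and (\ref{X}) gives (\ref{chi3})--(\ref{rel}).

\underline{Comparison with numerical results}: In the square-lattice $S=1/2$ model $\rho_s/J$ is not very small, and (\ref{lag}) acquires four-derivative terms that break Lorentz invariance~\cite{HN93}. At our order these enter only through finite one-loop graphs proportional to $T^3$. The logarithms in (\ref{chi3}) and (\ref{xi3}) therefore hold for any $\rho_s/J$. The accompanying constants shift independently, so (\ref{rel}) requires $\rho_s\ll J$.

A rough comparison with published data is still possible. Kim and Troyer~\cite{KT} report $\chi_u=0.0656$, $0.0604$ and $0.0572$ at $J/T=2.75$, $3.25$ and $3.75$, and $\rho_s/c^2=0.0656$, all in lattice units with $J=1$. With $\rho_s=0.18J$, the excess over the two-loop formula corresponds to $w\approx2.3$, $1.7$ and $1.3$. The coefficient of $t^2$ in (\ref{xi3}) is $0.385-w/2$, which then lies between $-0.8$ and $-0.2$. Beard {\em et al.}~\cite{Beard} fitted $-0.75(5)$ for $J/T>2.8$. The sign and magnitude agree. However, the effective $w$ drifts faster than the logarithm allows, so higher orders matter at these temperatures. A sharp test of (\ref{rel}) needs a nearly critical magnet, such as a bilayer, at small $t$.

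In summary, we have carried the small-$x$ expansions of $\Omega_Q$ and $X_Q$ one order beyond Refs.~\cite{HN93,HN91}, for all $N\geq3$. Ref.~\cite{CS} left open whether logarithms of $x$ occur in $\Omega_Q$. They do, first at relative order $x^3$, and they come from quantum magnon scattering, while the classical logarithms cancel. The value of $t_N$ at finite $N$ remains to be determined, and our method does not address the large-$x$ limit.

\begin{thebibliography}{99}
\bibitem{CS} A.~V. Chubukov and S. Sachdev, Phys. Rev. Lett. {\bf 71}, 169 (1993).
\bibitem{CSY} A.~V. Chubukov, S. Sachdev and J. Ye, Phys. Rev. B {\bf 49}, 11919 (1994).
\bibitem{CHN} S. Chakravarty, B.~I. Halperin and D.~R. Nelson, Phys. Rev. B {\bf 39}, 2344 (1989).
\bibitem{HN93} P. Hasenfratz and F. Niedermayer, Z. Phys. B {\bf 92}, 91 (1993); see Eq.~(2.32) and Sec.~4 of hep-lat/9212022.
\bibitem{HN91} P. Hasenfratz and F. Niedermayer, Phys. Lett. B {\bf 268}, 231 (1991).
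\bibitem{Has} P. Hasenfratz, cond-mat/9901355.
\bibitem{NW} F. Niedermayer and P. Weisz, arXiv:1801.06858.
\bibitem{Hof} C.~P. Hofmann, Phys. Rev. B {\bf 81}, 014416 (2010).
\bibitem{Beard} B.~B. Beard, R.~J. Birgeneau, M. Greven and U.-J. Wiese, Phys. Rev. Lett. {\bf 80}, 1742 (1998).
\bibitem{BN} E. Braaten and A. Nieto, Phys. Rev. D {\bf 51}, 6990 (1995).
\bibitem{DNS} M. Nishimura and Y. Schr\"oder, JHEP 09 (2012) 051; A.~I. Davydychev, P. Navarrete and Y. Schr\"oder, arXiv:2312.17367.
\bibitem{unit} In this note $s,t,u$ are Mandelstam variables. Through one loop, the coefficient of $\delta_{\alpha\beta}\delta_{\alpha'\beta'}$ in the amplitude for $\alpha\beta\to\alpha'\beta'$ is
\[
\frac s{\rho_s}+\frac{4(m-1)(-s)^{3/2}+(2u-t)\sqrt{-t}+(2t-u)\sqrt{-u}}{64\rho_s^2}.
\]
Partial waves obey ${\rm Im}\,{\cal T}_\ell=|{\cal T}_\ell|^2/16\sqrt s$. In units of $1/\pi\rho_s^3$, the two-loop imaginary parts in the singlet, antisymmetric and symmetric channels are then $m^2s^2/48$, $-(3m-5)s(t-u)/240$ and $-ms^2/48$. Adding the crossed channels, the fixed-angle amplitude contains $-(8m-5)(2s^2-t^2-u^2)\ln s/(480\pi^2\rho_s^3)$. This corresponds to $dl_1/d\ln\mu=-dl_2/d\ln\mu=(8m-5)/(240\pi^2\rho_s)$. Inserting $l_i(\mu=T)$ in (\ref{ct}) reproduces the logarithm in (\ref{Omega}).
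\bibitem{BW} W. Bernreuther and F.~J. Wegner, Phys. Rev. Lett. {\bf 57}, 1383 (1986); F. Wegner, Nucl. Phys. B {\bf 316}, 663 (1989). We use the coefficients as collected in Eqs.~(2.10)--(2.14) of S. Caracciolo and A. Pelissetto, hep-lat/9510015.
\bibitem{HMN} P. Hasenfratz, M. Maggiore and F. Niedermayer, Phys. Lett. B {\bf 245}, 522 (1990); P. Hasenfratz and F. Niedermayer, {\em ibid.} {\bf 245}, 529 (1990).
\bibitem{KT} J.-K. Kim and M. Troyer, Phys. Rev. Lett. {\bf 80}, 2705 (1998); we quote Table~I and Eq.~(3) of cond-mat/9709333.
\end{thebibliography}
\end{document}
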